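\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{xcolor,mdframed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Round}{\textsc{Round}}

\title{The Exact Number of Centers Needed\\ to Approximate Euclidean $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

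\begin{abstract}
\noindent
Euclidean $k$-Means has no approximation scheme unless $P=NP$, but one can get within a factor $1+\eps$ of the best $k$-clustering by opening more than $k$ centers. We determine exactly how many centers a polynomial-time algorithm needs. For every sufficiently small constant $\eps>0$, when the centers come from a given candidate set, $\beta k$ centers suffice if $\beta>\ln(2/\eps)$, and the task is NP-hard if $\beta<\ln(2/\eps)$. Equivalently, for every large enough constant $\beta$, the approximation threshold with $\beta k$ centers is precisely $1+2e^{-\beta}$. When centers may be placed anywhere, the critical value of $\beta$ is $\ln(1/\eps)+o(1)$.

In a general metric, a client that misses all its fractional centers may pay $9$ times its fractional cost. Our main contribution is an LP rounding that in effect replaces $9$ with $3$ in Euclidean space, with no lower-order loss. It balances a bound on a three-step random walk against a gain from adaptively correlated sampling. The lower bound lifts Feige's coverage instances to instances of covering grid points by axis-parallel lines.
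\end{abstract}

\section{Introduction}

An instance of \emph{Euclidean $k$-Means} consists of a set $D$ of $n$ points (\emph{clients}), a set $F$ of candidate centers (\emph{facilities}), both in a Euclidean space of arbitrary dimension, and an integer $k$. The cost of $S\subseteq F$ is
\[
\cost(S)=\sum_{j\in D}d^2(j,S)=\sum_{j\in D}\min_{i\in S}\|j-i\|^2,
\]
and $\opt_k$ is the smallest cost of a set of at most $k$ centers. In the \emph{discrete} version $F$ is finite and part of the input. In the \emph{continuous} version $F$ is the whole space.

The known algorithms have improved quickly. For general metrics, Charikar, Cohen-Addad, Gao, Grandoni, Lee, and van Wijland \cite{CCG} gave a $5.83$-approximation, which at the time was also the best bound in the Euclidean case. The metric factor has since dropped to $5+\eps$ \cite{BGHa} and $4.9+\eps$ \cite{ACC}, against a hardness of $1+8/e$ \cite{GK,JMS}. The Euclidean factor has dropped to $3+\ln 2+\eps$ \cite{ACC} and $11/3+\eps$ \cite{BGHb}. Thus Euclidean geometry provably helps, and the question is by how much. Cohen-Addad, Karthik, and Lee \cite{CKL} proved hardness factors of $1.17$ (discrete) and $1.06$ (continuous). Under their Johnson Coverage Hypothesis and its dense variant, these rise to $1+2/e$ and $1+1/e$.

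We answer this question exactly in the high-accuracy regime. An \emph{$(\alpha,\beta)$-approximation} returns at most $\beta k$ centers of cost at most $\alpha\cdot\opt_k$.

\begin{theorem}\label{thr:main}
There is an absolute constant $\eps_0>0$ such that, for all constants $\eps\in(0,\eps_0)$ and $\beta\geq1$, computing a $(1+\eps,\beta)$-approximation for discrete Euclidean $k$-Means is
\begin{enumerate}
\item possible in randomized polynomial time if $\beta>\ln(2/\eps)$;
\item NP-hard if $\beta<\ln(2/\eps)$.
\end{enumerate}
For the continuous version, it is NP-hard if $\beta<\ln(1/\eps)$ and possible in randomized polynomial time if $\beta\geq\ln(1/\eps)+o(1)$, where the $o(1)$ term vanishes as $\eps\to0$.
\end{theorem}

To our knowledge, this is the first exact approximation threshold for high-dimensional Euclidean $k$-Means. We stress that it falls short of settling the problem with exactly $k$ centers. Our lower bound holds for every $\beta\geq1$, but our algorithm requires $\beta$ to exceed a very large absolute constant, which we have not tried to optimize.

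\subsection{Related Work}

Opening extra centers to obtain a near-optimal cost goes back to Lin and Vitter \cite{LV}. For Euclidean $k$-Means, Makarychev, Makarychev, Sviridenko, and Ward \cite{MMSW} achieved a factor that tends to $1$ exponentially fast in $\beta$. Adding centers greedily to a constant-factor solution shows that $\beta=\ln(1/\eps)+O(1)$ suffices, see Hsu and Telgarsky \cite{HT}. So the leading term of our upper bound was known, and the algorithmic task is to reach the exact value. In the other direction, Bhattacharya, Goyal, and Jaiswal \cite{BGJ} ruled out an approximation scheme for $\beta<1.28$ under the Unique Games Conjecture.

The closest analogues of our algorithm concern general metrics. Byrka and Aardal \cite{BA} obtained the optimal trade-off $(\beta,1+2e^{-\beta})$ between opening and connection costs in facility location, for $\beta\geq1.678$. Fernandes, Meira, Miyazawa, and Pedrosa \cite{FMMP} obtained the optimal factor for squared metric costs, where the relevant curve is $1+8e^{-\beta}$. A recent preprint \cite{OAI} gives the threshold $1+2/e$ for metric $k$-Median. Theorem \ref{thr:main} says that, for large $\beta$, \emph{squared} Euclidean distances follow the same curve as \emph{unsquared} metric distances.

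\section{Overview of our Approach}

Theorem \ref{thr:main} combines two algorithms with one reduction. All our algorithms succeed with high probability.

\begin{theorem}\label{thr:discrete}
There is an absolute constant $\beta_0$ such that, for any constants $\beta>\beta_0$ and $\gamma>0$, discrete Euclidean $k$-Means has a randomized polynomial-time $(1+2e^{-\beta}+\gamma,\beta)$-approximation.
\end{theorem}

\begin{theorem}\label{thr:continuous}
For any constant $\eta>0$ and any constant $\beta$ that is large enough in terms of $\eta$, continuous Euclidean $k$-Means has a randomized polynomial-time $(1+(1+\eta)e^{-\beta},\beta)$-approximation.
\end{theorem}

\begin{theorem}\label{thr:hard}
Let $c=2$ in the discrete version and $c=1$ in the continuous one. For any constants $\beta\geq1$ and $\gamma>0$, it is NP-hard to distinguish instances with $\opt_k\leq n$ from instances where every set of at most $\beta k$ centers costs at least $(1+ce^{-\beta}-\gamma)n$.
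\end{theorem}

\begin{proof}[Proof of Theorem \ref{thr:main}]
Let $\eps_0=2e^{-\beta_0}$. If $\beta>\ln(2/\eps)$, then $\beta>\beta_0$ and $2e^{-\beta}<\eps$, so Theorem \ref{thr:discrete} applies with a small $\gamma$. If $\beta<\ln(c/\eps)$, then $ce^{-\beta}>\eps$, so Theorem \ref{thr:hard} applies. Finally, for each fixed $\eta$ and all small enough $\eps$, Theorem \ref{thr:continuous} applies with $\beta=\ln(1/\eps)+\eta$.
\end{proof}

\paragraph{Counterexample for Independent Rounding.}
Take a fractional solution $y$ and open each facility $i$ independently with probability $1-e^{-\beta y_i}$. A client misses all its fractional facilities with probability $e^{-\beta}$. To prove Theorem \ref{thr:discrete} in this way, the client would then need a backup at $3$ times its fractional cost. This fails already on a line. Put facilities with $y_i=1/2$ at the even integers and clients at the odd ones. Each client has fractional cost $1$, and every backup costs at least $9$.

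\paragraph{Three-Step Walks.}
Consider the random walk that moves from a client $j$ to one of its facilities, then to a client of that facility, and then to a facility $h$ of the latter client. In Euclidean space, the average of $\|j-h\|^2$ is at most $3$ times the average fractional cost. This is an instance of the fact that Hilbert space has Markov type $2$, due to Ball \cite{Ball}. (Spectral arguments also appear in the dual fitting of \cite{ACC}.) On the line this bound is of no direct use, since $h$ is usually one of the facilities that $j$ has just missed. In general, the loss is governed by how much the fractional clusters overlap.

\paragraph{Our Algorithm.}
Overlap can also be exploited. We sample in pairs of rounds. In the second round of a pair, we slightly raise the rate of a facility if unexpectedly many of its clients were missed in the first round, and we lower it otherwise. The weighted miss probability then drops by an amount that is \emph{linear} in the overlap, with a coefficient that grows with $\beta$. We show that all losses in the random walk argument are linear in the overlap as well, or can be charged to other slack. For large $\beta$ the gain wins, however small the overlap is. This is why we obtain the exact factor $1+2e^{-\beta}$.

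In the continuous version we can also open centers at clients. These give backups at twice the fractional cost, and when the overlap is small a few of them suffice.

\paragraph{The Lower Bound.}
Grid points and axis-parallel lines embed in Euclidean space so that their squared distance is $1$ if they are incident and at least $3$ otherwise \cite{CK,CKL}. We label the lines of a grid pseudorandomly by the vertices of a hard coverage instance, and keep the points whose labels form an edge. We then show that sets of lines do essentially no better than distributions over sets of vertices, for all budgets at once.

\section{Preliminaries}\label{sec:prelim}

\paragraph{LP Relaxation and Basic Assumptions.}
Let $c_{ij}=\|i-j\|^2$, let $[a]^+=\max\{a,0\}$, and let $y(G)=\sum_{i\in G}y_i$ (similarly for other vectors). We solve
\[
\LP=\min\Big\{\sum_{i,j}c_{ij}x_{ij}\;:\;\sum_ix_{ij}=1\ \ \forall j\in D,\quad 0\leq x_{ij}\leq y_i,\quad y(F)\leq k\Big\}\leq\opt_k .
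\]
We discard the facilities with $y_i=0$ and split the others into polynomially many co-located copies in the usual way. Then each client $j$ is served by a set $F_j$ with $y(F_j)=1$, and no facility outside $F_j$ is strictly closer to $j$ than a facility in $F_j$. Define
\[
Y_j(t)=y(\{i\in F_j:c_{ij}\leq t\}),\qquad a_j=\sum_{i\in F_j}y_ic_{ij}=\int_0^\infty(1-Y_j(t))\,dt,
\]
so that $\LP=\sum_ja_j$. The \emph{spread} of $j$ is
\[
\sigma_j=\sum_{i\in F_j}y_i[a_j-c_{ij}]^+=\int_0^{a_j}Y_j(t)\,dt=\int_{a_j}^\infty(1-Y_j(t))\,dt .
\]
Fix $\eta\in(0,1]$. Let $N_j=\{i\in F_j:c_{ij}\leq(1+\eta)a_j\}$ and $m_j=y(N_j)$. Markov's inequality gives
\begin{equation}\label{eq:mass}
m_j\geq\eta/2,\qquad \eta\,a_j(1-m_j)\leq\sigma_j .
\end{equation}
We describe the algorithms with real arithmetic. Their output always costs at most $18\,\LP$, so the errors caused by polynomial precision are negligible.

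\paragraph{Overlaps.}
Let $W\subseteq D$ have weights $g_j>0$. For a facility $i$, let $C_i=\{l\in W:i\in N_l\}$. Let $p_i(l)=g_l/g(C_i)$ for $l\in C_i$, and $p_i(l)=0$ otherwise. For all clients $j,l\in D$ define $\omega_{jl}=y(N_j\cap N_l)$ and
\[
\theta_j=\sum_{i\in N_j}y_i\sum_lp_i(l)\,\omega_{jl},\qquad
v_i=\sum_{l,l'}p_i(l)p_i(l')\,\omega_{ll'},\qquad
\tau_j=\sum_{i\in N_j}y_iv_i .
\]
All these numbers lie in $[0,1]$. Our gains will be proportional to $\theta_j$, and some losses to $\tau_j$. Exchanging the order of summation shows that the two agree on average:
\begin{equation}\label{eq:balance}
\sum_{j\in W}g_j\theta_j=\sum_iy_i\,g(C_i)\,v_i=\sum_{j\in W}g_j\tau_j .
\end{equation}

\section{The Rounding Algorithm}\label{sec:round}

In this section $\beta$ is sufficiently large in terms of $\eta$ only. Set
\[
L=\lfloor\beta/4\rfloor-1,\quad \lambda=\beta-2-2L\geq\beta/2,\quad \kappa=\beta^{-2/3},\quad \Lambda=L\kappa/3,\quad \zeta=6L\kappa^2 .
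\]
Notice that $\Lambda=\Theta(\beta^{1/3})$ and $\zeta=\Theta(\beta^{-1/3})$. A \emph{round with rates $(r_i)$} draws each facility $i$ a Poisson number of times with mean $r_i$, independently. It misses a set $G$ with probability $e^{-r(G)}$.

To control the number of centers we treat a few facilities separately. The \emph{influence} of a facility $h$ is $I_h=\sum_iy_i\,p_i(C_h)$. Let $H=\{h:I_h>\sqrt k\}$. Since $\sum_hy_hI_h=\sum_iy_i\sum_lp_i(l)m_l\leq k$, we have $y(H)\leq\sqrt k$.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!15]
\textbf{Algorithm 1} (\Round$(\beta,\eta,W,g)$). Open every facility drawn in the following independent steps.
\begin{enumerate}
\item Scan the sets $G_j=\{i\in F_j:c_{ij}\leq2a_j\}$ in non-decreasing order of $a_j$, and keep each set that is disjoint from those already kept. From each kept set $G_j$ draw one facility, choosing $i$ with probability $y'_i=y_i/y(G_j)\leq2y_i$. Let $y'_i=0$ outside the kept sets. Run a round with rates $2y_i-y'_i$.
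\item Run a round with rates $\lambda y_i$.
\item Run a round on $H$ only, with rates $\Lambda y_i$.
\item Repeat $L$ times independently:
\begin{enumerate}
\item Run a round with rates $y_i$. Let $\chi_l$ be the indicator that this round misses $N_l\setminus H$, and let $R_i=\sum_lp_i(l)\chi_l$.
\item Run a round with rates $y_i\big(1+\kappa(R_i-\E R_i)\big)$.
\end{enumerate}
\end{enumerate}
\end{mdframed}

Step 1 is the classical filtering and clustering of \cite{LV,CS}. Each $G_j$ meets a kept set $G_l$ with $a_l\leq a_j$. Hence the output $S$ always satisfies
\begin{equation}\label{eq:fallback}
d^2(j,S)\leq\big(\sqrt{2a_j}+2\sqrt{2a_l}\big)^2\leq18a_j .
\end{equation}
In expectation, a facility $i$ is drawn $\beta y_i$ times if $i\notin H$, and $(\beta+\Lambda)y_i\leq2\beta y_i$ times if $i\in H$. We will also use that, for $w=y((N_l\cap N_{l'})\setminus H)$,
\begin{equation}\label{eq:cov}
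\mathrm{Cov}(\chi_l,\chi_{l'})=e^{-y(N_l\setminus H)-y(N_{l'}\setminus H)}(e^w-1)\leq1-e^{-w}\leq w .
\end{equation}

\subsection{Analysis}

Let $\miss_j$ be the probability that no facility of $N_j$ is drawn. Define
\[
\rho_j=e^{-\Lambda\theta_j}+\zeta\tau_j\leq1+\zeta\leq 2.
\]

\begin{lemma}[Miss Probability]\label{lem:miss}
For every $j\in D$, we have $\miss_j\leq e^{-\beta m_j}\rho_j$.
\end{lemma}
\begin{proof}
By $1-x\leq e^{-x}$, Steps 1--3 miss $N_j$ with probability at most $\exp(-(2+\lambda)m_j-\Lambda y(N_j\cap H))$.

Consider one repetition of Step 4. Let $M$ be the event that round (a) misses $N_j$, and let $Z=\sum_{i\in N_j}y_i(R_i-\E R_i)\in[-1,1]$. Both rounds miss $N_j$ with probability $e^{-2m_j}\E[e^{-\kappa Z}\mid M]$. For a client $l$ and $w=y((N_j\cap N_l)\setminus H)$,
\[
\E[\chi_l\mid M]-\E\chi_l=e^{-y(N_l\setminus H)}(e^w-1)\geq w/3\geq(\omega_{jl}-y(N_j\cap H))/3 .
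\]
Therefore $\E[Z\mid M]\geq(\theta_j-y(N_j\cap H))/3$. By \eqref{eq:cov} we have $\Var(R_i)\leq v_i$, so $\E Z^2\leq\tau_j$ by Cauchy--Schwarz. As $\Pr[M]\geq1/e$, we get $\E[Z^2\mid M]\leq3\tau_j$. Using $e^{-x}\leq1-x+x^2$ for $|x|\leq1$,
\[
\E[e^{-\kappa Z}\mid M]\leq\exp\big(-\kappa(\theta_j-y(N_j\cap H))/3+3\kappa^2\tau_j\big).
\]
Multiplying over all steps gives $\miss_j\leq\exp(-\beta m_j-\Lambda\theta_j+\zeta\tau_j/2)$. The claim follows from $e^{\zeta\tau_j/2}\leq1+\zeta\tau_j$.
\end{proof}

Let $O_j(t)=\{i\notin N_j:c_{ij}\leq t\}$ be the possible backups of $j$ of cost at most $t$.

\begin{lemma}[Cost of a Client]\label{lem:client}
Let $S$ contain all drawn facilities, and let $b_j\in[a_j,18a_j]$ be a number such that $d^2(j,S)\leq b_j$ always holds. Then
\[
\E\,d^2(j,S)\leq a_j-\frac{\sigma_j}4+e^{-\beta}\rho_j\,\xi_j,\qquad\text{where}\quad\xi_j=\int_{a_j}^{b_j}e^{-\lambda y(O_j(t))}\,dt\leq b_j-a_j .
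\]
\end{lemma}
\begin{proof}
Fix $t$. Let $G=\{i\in F_j:c_{ij}\leq t\}$ and $Y=Y_j(t)=y(G)$. If $Y<1/3$, then $\Pr[d^2(j,S)>t]\leq e^{-\lambda Y}\leq1-2Y$ by convexity.

Suppose that $Y\geq1/3$. If $d^2(j,S)>t$, then one of two events occurs. The first is that $N_j$ is missed and Step 2 misses $O_j(t)$. It has probability $\miss_j\,e^{-\lambda y(O_j(t))}$. The second is that some facility of $N_j\setminus G$ is drawn and Step 2 misses $G$. It has probability at most $2\beta(1-Y)e^{-\lambda/3}\leq(1-Y)/2$. In both computations we used that the draws of a facility in Step 2 are independent of all other draws. So, for every $t$,
\[
\Pr[d^2(j,S)>t]\leq1-Y-\tfrac12\min\{Y,1-Y\}+\mathbf 1[Y\geq\tfrac13]\cdot\miss_j\,e^{-\lambda y(O_j(t))} .
\]
The minimum equals $Y$ on all of $[0,a_j]$ or equals $1-Y$ on all of $[a_j,\infty)$. Hence its integral over $[0,\infty)$ is at least $\sigma_j$. Moreover, the set of $t<a_j$ with $Y\geq1/3$ has measure at most $3\sigma_j$. We integrate over $[0,b_j]$, extending the integral of the nonnegative function $1-Y-\frac12\min\{Y,1-Y\}$ to $[0,\infty)$. This gives
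\[
\E\,d^2(j,S)\leq a_j-\sigma_j/2+\miss_j\,(3\sigma_j+\xi_j).
\]
By convexity on $[\eta/2,1]$, we have $e^{-\beta m_j}\leq e^{-\beta}+2(1-m_j)e^{-\beta\eta/2}$. Together with Lemma \ref{lem:miss}, \eqref{eq:mass}, and $\xi_j\leq17a_j$, this yields
\[
\miss_j\,(3\sigma_j+\xi_j)\leq e^{-\beta}\rho_j\xi_j+(6+68/\eta)e^{-\beta\eta/2}\sigma_j\leq e^{-\beta}\rho_j\xi_j+\sigma_j/4 .\qedhere
\]
\end{proof}

\begin{lemma}[Number of Centers]\label{lem:count}
For any constant $\gamma\in(0,1)$, if $k$ exceeds a constant depending on $\beta$ and $\gamma$, then \Round\ opens more than $(\beta+\gamma)k$ facilities with probability at most $\gamma/4$.
\end{lemma}
\begin{proof}
The expected number of draws is at most $\beta k+\Lambda\sqrt k$. Given its rates, each round has variance $O(\beta k)$. Only the rates in Step 4(b) are random, and by \eqref{eq:cov},
\[
\Var\Big(\sum_iy_iR_i\Big)\leq\sum_{h\notin H}y_hI_h^2\leq k^{3/2} .
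\]
So the number of draws has variance $O_\beta(k^{3/2})$, and Chebyshev's inequality applies.
\end{proof}

\section{$(1+2e^{-\beta})$-Approximation with $\beta k$ Centers}

In this section we prove Theorem \ref{thr:discrete}. Set $\eta=1$, $\delta=10^{-5}$, and $K=800$. We assume that $\beta$ exceeds a sufficiently large absolute constant.

We call a client $j$ \emph{easy} if $\sigma_j\geq\delta a_j$, or if some client $l$ has $N_l\cap N_j\neq\emptyset$ and $a_l\leq a_j/400$. For any choice of $W$ and $g$, an easy client satisfies
\begin{equation}\label{eq:easy}
\E\,d^2(j,S)\leq(1+2e^{-\beta})a_j .
\end{equation}
In the first case this follows from Lemma \ref{lem:client} with $b_j=18a_j$, since $34e^{-\beta}\leq\delta/4$. In the second case \eqref{eq:fallback} gives $d(j,S)\leq\sqrt{2a_j}+\sqrt{2a_l}+\sqrt{18a_l}\leq1.2\sqrt{2a_j}$. So we can take $b_j=2.88a_j$, and $1.88(1+\zeta)\leq2$.

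Let $W$ be the set of clients that are not easy. Each $j\in W$ has $a_j>0$ and, by \eqref{eq:mass}, $m_j\geq1-\delta$. Within a set $C_i$, the values $a_j$ differ by a factor of at most $400$. For $j\in W$, define $\xi_j$ as in Lemma \ref{lem:client} with $b_j=18a_j$. This number does not depend on $g$, so we may set
\[
f_j=\min\Big\{1,\frac{\xi_j}{2a_j}\Big\},\qquad g_j=f_ja_j,\qquad\text{and then}\quad 0<2g_j\leq\xi_j\leq17g_j .
\]
Our algorithm is \Round$(\beta,1,W,g)$.

\subsection{The Three-Step Walk}

The walk is used only in the analysis. Let $w_j=f_j/m_j$. Starting from $j\in W$, pick $i\in N_j$ with probability $y_i/m_j$. Then pick $l\in C_i$ with probability $p'_i(l)=w_l/w(C_i)$. Finally pick $h\in N_l$ with probability $y_h/m_l$. Let $\pi_j$ be the distribution of $h$, and let
\[
B_j=\sum_h\pi_j(h)\,c_{hj},\qquad r_j=\pi_j(N_j).
\]
The ratios $w_l/g_l=1/(a_lm_l)$ differ by a factor of at most $K$ within $C_i$. Hence $p'_i\leq Kp_i$. Using also $m_j,m_l\geq1/2$, we obtain
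\begin{equation}\label{eq:walk}
\pi_j(h)\leq2y_h,\qquad r_j\leq4K\theta_j,\qquad
\sum_h\frac{\pi_j(h)^2}{y_h}\leq\sum_{i\in N_j}\frac{y_i}{m_j}\sum_hy_h\big(2Kp_i(C_h)\big)^2\leq8K^2\tau_j .
\end{equation}
The last bound uses Jensen's inequality and the identity $v_i=\sum_hy_h\,p_i(C_h)^2$.

We say that $j\in W$ is \emph{trapped} if $r_j>1-\delta$, and we let $T$ be the set of trapped clients. Let $\bar r_j=0$ for $j\in T$, and $\bar r_j=1-r_j$ for $j\in W\setminus T$. The first lemma turns the walk into backups.

\begin{lemma}\label{lem:backup}
For every $j\in W$, we have $\bar r_j\,\xi_j\leq B_j-a_j+2\sigma_j+\zeta\tau_ja_j$.
\end{lemma}
\begin{proof}
Let $\phi(t)=\pi_j(\{h:c_{hj}>t\})$. For $t<a_j$, every facility $h$ with $c_{hj}\leq t$ lies in $F_j$, so $\phi(t)\geq1-2Y_j(t)$ by \eqref{eq:walk}. Thus
\[
B_j=\int_0^\infty\phi(t)\,dt\geq a_j-2\sigma_j+\int_{a_j}^{18a_j}\phi(t)\,dt .
\]
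This proves the claim for $j\in T$. For $j\notin T$ it suffices to show that, for each $t$,
\[
(1-r_j)e^{-\lambda s}\leq\phi(t)+\zeta\tau_j/17,\qquad\text{where } s=y(O_j(t)).
\]
Let $o=\pi_j(O_j(t))$. Then $o\leq2s$ and $\phi(t)\geq1-r_j-o$.

If $o\leq\delta/2$, convexity gives $e^{-\lambda s}\leq e^{-\lambda o/2}\leq1-o/\delta$. Since $1-r_j\geq\delta$, we get $(1-r_j)e^{-\lambda s}\leq1-r_j-o\leq\phi(t)$.

If $o>\delta/2$, then Cauchy--Schwarz and \eqref{eq:walk} give $\delta^2/4\leq o^2\leq8K^2\tau_js$. Hence
\[
e^{-\lambda s}\leq\frac1{\lambda s}\leq\frac{32K^2\tau_j}{\delta^2\lambda}\leq\frac{\zeta\tau_j}{17},
\]
where the last step holds because $\lambda\zeta=\Theta(\beta^{2/3})$.
\end{proof}

The second lemma is the only place in this section where we use that the metric is Euclidean. It sharpens the Markov type inequality with a saving for the trapped clients.

\begin{lemma}\label{lem:markov}
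We have $\sum_{j\in W}f_jB_j\leq3\sum_{j\in W}f_ja_j-\frac12g(T)$.
\end{lemma}
\begin{proof}
Give each pair $(i,j)$ with $j\in W$ and $i\in N_j$ the weight $y_iw_j$. The pairs containing $j$ have total weight $f_j$. Consider vector-valued functions on these pairs, with the weighted inner product. Let $P$ replace the value at a pair by the weighted average over the pairs with the same facility. Let $Q$ do the same over the pairs with the same client. Both are orthogonal projections.

Let $\Delta(i,j)=j-i$, and let $a'_j$ be the $y$-average of $c_{ij}$ over $N_j$. Then $(1-2\delta)a_j\leq a_j-\sigma_j/m_j\leq a'_j\leq a_j$, and $\|\Delta\|^2=\sum_jf_ja'_j$.

Start the walk at $j$ with weight $f_j$. We have $j-h=\Delta(i,j)-\Delta(i,l)+\Delta(h,l)$, and each of these three pairs is distributed according to the weights above. Given $(i,l)$, the first and third terms are independent, with means $P\Delta(i,l)$ and $Q\Delta(i,l)$. Therefore
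\[
\sum_{j\in W}f_jB_j=3\|\Delta\|^2-2\|P\Delta\|^2-2\|Q\Delta\|^2+2\langle P\Delta,Q\Delta\rangle\leq3\sum_{j\in W}f_ja_j-\|P\Delta\|^2-\|Q\Delta\|^2 .
\]
Let $\Psi=(I-P)(I-Q)\Delta$. Then $\Delta-\Psi=P\Delta+(I-P)Q\Delta$ is an orthogonal sum, so $\|\Delta-\Psi\|^2\leq\|P\Delta\|^2+\|Q\Delta\|^2$. It remains to show that $\|\Delta-\Psi\|^2\geq g(T)/2$.

Let $\mu_j$ be the $y$-barycenter of $N_j$. Then $(I-Q)\Delta(i,j)=\mu_j-i$, and so $\Psi(i,j)=\sum_lp'_i(l)(\mu_j-\mu_l)$. If $j,l\in W$ share a facility, the diameter of $N_j\cup N_l$ is at most $2\sqrt{2a_j}+2\sqrt{2a_l}\leq42\sqrt{2a_j}$. The two probability distributions that define $\mu_j$ and $\mu_l$ have a common part of mass at least $\omega_{jl}$. Hence
\[
\|\mu_j-\mu_l\|^2\leq3528\,a_j(1-\omega_{jl}).
\]
For $j\in T$, the walk from $j$ has $\E\,\omega_{jl}\geq(1-\delta)\E[\omega_{jl}/m_l]=(1-\delta)r_j\geq1-2\delta$. So the average of $\|\Psi(i,j)\|^2$ over $i\in N_j$ is at most $7056\,\delta a_j\leq0.27^2a_j$. By the triangle inequality, the average of $\|\Delta(i,j)-\Psi(i,j)\|^2$ is at least $(0.99-0.27)^2a_j\geq a_j/2$. We multiply by $f_j$ and sum over $j\in T$.
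\end{proof}

\subsection{Putting Everything Together -- Proof of Theorem \ref{thr:discrete}}

\begin{lemma}[Approximation Guarantee]\label{lem:exact}
The output of \Round$(\beta,1,W,g)$ has expected cost at most $(1+2e^{-\beta})\LP$.
\end{lemma}
\begin{proof}
For $j\in W$ we have $\bar r_j\xi_j-2a_j\leq f_j(\bar r_j\xi_j-2a_j)$. Indeed, either $f_j=1$, or $\xi_j<2a_j$ and the left-hand side is negative. Lemmas \ref{lem:backup} and \ref{lem:markov} now give
\begin{equation}\label{eq:sum1}
\sum_{j\in W}(\bar r_j\xi_j-2a_j)\leq-\tfrac12g(T)+2\sigma(W)+\zeta\sum_{j\in W}g_j\tau_j .
\end{equation}
We next compare $e^{-\Lambda\theta_j}$ with $\bar r_j$. As $\beta$ is large, $e^{-\Lambda/(10K)}\leq\delta/2$. There are three cases.
\begin{itemize}
\item $j\notin T$ and $\theta_j\leq1/(10K)$. By convexity and \eqref{eq:walk}, $e^{-\Lambda\theta_j}\leq1-5K\theta_j\leq\bar r_j-K\theta_j$.
\item $j\notin T$ and $\theta_j>1/(10K)$. Then $e^{-\Lambda\theta_j}\leq\delta/2\leq\bar r_j-\delta\theta_j/2$.
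\item $j\in T$. Then $\theta_j>1/(10K)$ by \eqref{eq:walk}, so $e^{-\Lambda\theta_j}\xi_j\leq17\delta g_j/2\leq g_j/2-\delta g_j\theta_j$.
\end{itemize}
In the first two cases, $\xi_j\geq2g_j$ implies $(e^{-\Lambda\theta_j}-\bar r_j)\xi_j\leq-\delta g_j\theta_j$. By the definition of $\rho_j$ and $\xi_j\leq17g_j$,
\begin{equation}\label{eq:sum2}
\sum_{j\in W}(\rho_j-\bar r_j)\xi_j\leq\tfrac12g(T)-\delta\sum_{j\in W}g_j\theta_j+17\zeta\sum_{j\in W}g_j\tau_j .
\end{equation}
We add \eqref{eq:sum1} and \eqref{eq:sum2}. By \eqref{eq:balance} and $18\zeta\leq\delta$, the overlap terms have a nonpositive sum. Thus $\sum_{j\in W}\rho_j\xi_j\leq2a(W)+2\sigma(W)$, and Lemma \ref{lem:client} gives
\[
\sum_{j\in W}\E\,d^2(j,S)\leq(1+2e^{-\beta})\,a(W)-\big(\tfrac14-2e^{-\beta}\big)\sigma(W)\leq(1+2e^{-\beta})\,a(W).
\]
The easy clients are covered by \eqref{eq:easy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr:discrete}]
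We may assume that $\gamma<\min\{1,\beta-\beta_0\}$. If $k$ is too small for Lemma \ref{lem:count}, we find an optimal solution by enumeration. Otherwise we run the algorithm with $\beta-\gamma$ in place of $\beta$. By Lemma \ref{lem:exact} and Markov's inequality, the cost is at most $(1+\gamma)(1+2e^{\gamma-\beta})\LP$ with probability at least $\gamma/2$. By Lemma \ref{lem:count}, with probability at least $\gamma/4$ this holds and at most $\beta k$ facilities are open. We repeat $O(\log n/\gamma)$ times, return the cheapest solution with at most $\beta k$ centers, and rescale $\gamma$.
\end{proof}

\section{$(1+(1+\eta)e^{-\beta})$-Approximation for the Continuous Version}

In this section we prove Theorem \ref{thr:continuous}. Fix a small $\eta\in(0,1)$ and let $\gamma=\eta e^{-\beta}$. Let $F$ consist of the centroids of all multisets of $\lceil1/\gamma\rceil$ clients. This set contains $k$ centers of cost at most $(1+\gamma)\opt_k$ \cite{IKI}. We solve the LP over $F$ and use the notation of Section \ref{sec:prelim} with this $\eta$. By \eqref{eq:fallback} we may assume that $\LP>0$.

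We say that a client $l$ \emph{serves} a client $j$ if $\|l-j\|^2\leq2(1+\eta)^2a_j$.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!15]
\textbf{Algorithm 2.}
\begin{enumerate}
\item Set $W\gets\{j\in D:a_j>0\}$. For a client $l$, let $J_l$ denote the clients of the current $W$ that $l$ serves.
\item While some client $l$ has $a(J_l)\geq\LP/(\eta k)$, open a center at $l$ and remove $J_l$ from $W$.
\item Run \Round$(\beta-2\eta,\eta,W,g)$ with $g_j=a_j$.
\end{enumerate}
\end{mdframed}

Step 2 opens at most $\eta k$ centers. We show that most of the remaining weight has substantial overlap.

\begin{lemma}\label{lem:overlap}
Let $\theta_0=\eta^{11}/1024$ and $W'=\{j\in W:\theta_j<\theta_0\}$, where $W$ is the final set. Then $a(W')<\eta\,\LP$.
\end{lemma}
\begin{proof}
We first show that, for every facility $i$ and every $C\subseteq C_i$,
\begin{equation}\label{eq:pairs}
\sum_{l\in C}a_l\,a(C\cap J_l)\geq\frac\eta4\,a(C)^2 .
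\end{equation}
Let $u_j$ be the unit vector from $i$ to $j$, or zero if the two points coincide. Pick $j,l\in C$ independently with probabilities proportional to $a$. Then $\langle u_j,u_l\rangle$ is at most $1$ and has a nonnegative mean. So it is at least $-\eta$ with probability at least $\eta/2$. By symmetry, with probability at least $\eta/4$ this holds together with $a_l\leq a_j$. In that case $\|l-j\|^2\leq c_{ij}+c_{il}+2\eta\sqrt{c_{ij}c_{il}}\leq2(1+\eta)^2a_j$, which proves \eqref{eq:pairs}.

After Step 2, every client $l$ has $a(J_l)<\LP/(\eta k)$. So \eqref{eq:pairs} gives $a(C_i)\leq4\,\LP/(\eta^2k)$, and hence
\begin{equation}\label{eq:theta}
\theta_l\geq\frac{\eta^2k}{4\,\LP}\sum_{j\in W}a_j\omega_{jl}^2 .
\end{equation}
Suppose that $a(W')\geq\eta\,\LP$. We sum \eqref{eq:pairs} for $C=C_i\cap W'$ with weights $y_i$. By Cauchy--Schwarz and \eqref{eq:mass},
\[
\sum_{l\in W'}a_l\sum_{j\in J_l}a_j\omega_{jl}\geq\frac\eta4\sum_iy_i\,a(C_i\cap W')^2\geq\frac\eta{4k}\Big(\sum_{j\in W'}a_jm_j\Big)^2\geq\frac{\eta^3a(W')^2}{16k} .
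\]
Thus some $l\in W'$ has $\sum_{j\in J_l}a_j\omega_{jl}\geq\eta^4\LP/(16k)$. By Cauchy--Schwarz and $a(J_l)<\LP/(\eta k)$, it has $\sum_{j\in W}a_j\omega_{jl}^2\geq\eta^9\LP/(256k)$. Now \eqref{eq:theta} gives $\theta_l\geq\theta_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr:continuous}]
Apply Lemma \ref{lem:client} with $b_j=2(1+\eta)^2a_j$ for $j\notin W$, and with $b_j=18a_j$ for $j\in W$. We sum separately over $D\setminus W$, $W'$, and $W\setminus W'$. For $\beta$ large enough in terms of $\eta$,
\[
\sum_{j\in D}\rho_j\xi_j\leq\Big((1+\zeta)(1+6\eta)+34\eta+17\big(e^{-\Lambda\theta_0}+\zeta\big)\Big)\LP\leq(1+O(\eta))\LP .
\]
So the expected cost is at most $(1+(1+O(\eta))e^{-\beta})\LP$. We conclude as in the proof of Theorem \ref{thr:discrete}: we enumerate over $F$ if $k$ is small, and otherwise use Lemma \ref{lem:count} and repetition. This gives at most $\eta k+(\beta-2\eta+\gamma)k\leq\beta k$ centers, of cost at most $(1+\gamma)^2(1+(1+O(\eta))e^{-\beta})\opt_k$. The claim follows by rescaling $\eta$.
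\end{proof}

\section{The Matching Lower Bound}

In this section we prove Theorem \ref{thr:hard}. The notation is independent of the previous sections.

\subsection{Coverage in Partite Hypergraphs}

In a \emph{$z$-partite hypergraph} $(V,E)$, the vertex set is split into parts $V_1,\dots,V_z$, and each edge has exactly one vertex in each part. Let $\hit(U)$ be the fraction of the edges that meet $U\subseteq V$. The next lemma is Feige's reduction \cite{Fei}. We include the proof because we need a partite form that holds for all budgets.

\begin{lemma}\label{lem:feige}
For every $\gamma\in(0,1)$ there is $z\geq3$ such that, given a $z$-partite hypergraph and an integer $k_0\leq|E|$, it is NP-hard to distinguish the following cases:
\begin{itemize}
\item some $k_0$ vertices meet all the edges;
\item every $U\subseteq V$ has $\hit(U)\leq1-e^{-|U|/k_0}+\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
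We use the following consequence of the PCP theorem and parallel repetition \cite{ALMSS,Raz,Fei}. For every $\delta>0$ there are finite sets $\Sigma,\Sigma'$ for which the following problem is NP-hard. We are given a biregular bipartite graph on $(A,B)$ with a map $\pi_{uv}:\Sigma\to\Sigma'$ for each edge $uv$. A labeling of $A$ by $\Sigma$ and of $B$ by $\Sigma'$ satisfies $uv$ if $\pi_{uv}$ maps the label of $u$ to that of $v$. We must distinguish the case where some labeling satisfies all edges from the case where none satisfies more than a $\delta$ fraction.

Let $h,M\geq2$ be constants and let $k_0=h|A|$. For each $(t,s)\in[h]\times\Sigma$ we create a part containing the vertices $(t,u,s)$, $u\in A$. We add one more part, which will contain only dummy vertices. For each $v\in B$, each sequence $u_1,\dots,u_h$ of neighbors of $v$, and each map $r:\Sigma'\to[h]$, we create $Mk_0$ edges. Each of them contains $(t,u_t,s)$ whenever $r(\pi_{u_tv}(s))=t$, and a new dummy vertex in each remaining part.

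If a labeling $\ell$ satisfies all edges, the $k_0$ vertices $(t,u,\ell(u))$ meet every edge: take $t=r(\ell(v))$.

In the other case, let $|U|=bk_0$. We may assume that $b\leq\ln(1/\gamma)$. The dummy vertices of $U$ meet at most a $b/M$ fraction of the edges. Let $\Sigma_t(u)=\{s:(t,u,s)\in U\}$. For a random edge let $\nu=\sum_t|\Sigma_t(u_t)|$, so that $\E\nu\leq hb$ by regularity. We say that there is a \emph{collision} if the sets $\pi_{u_tv}(\Sigma_t(u_t))$, $t\in[h]$, are not pairwise disjoint.

A collision with $\nu\leq M$ has probability at most $h^2M^2\delta$. To see this, fix $t\neq t'$. Label each $u$ by a random element of $\Sigma_t(u)$. Label each $v$ by the projection of a random element of $\Sigma_{t'}(u')$, for a random neighbor $u'$. (Empty lists give arbitrary labels.) The expected satisfied fraction is at most $\delta$, and it is at least $M^{-2}$ times the probability that $t$ and $t'$ collide with $\nu\leq M$.

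If there is no collision, the edge avoids the non-dummy vertices of $U$ with probability at least $(1-1/h)^\nu$ over $r$. By Jensen's inequality,
\[
1-\hit(U)\geq(1-1/h)^{hb}-(1-1/h)^M-h^2M^2\delta-b/M .
\]
This is at least $e^{-b}-\gamma$ if we choose $h$ large, then $M$ large, and then $\delta$ small.
\end{proof}

\subsection{Lifting to Lines in a Grid}

A \emph{line of direction $i$} in a grid $X=X_1\times\dots\times X_z$ is obtained by fixing all coordinates except the $i$th. Given $P\subseteq X$, let $\cov(\calL)$ be the fraction of $P$ covered by a set $\calL$ of lines.

\begin{lemma}[Lifting]\label{lem:lift}
Fix $z\geq3$ and $\gamma\in(0,1)$. Given a $z$-partite hypergraph $(V,E)$, one can compute in polynomial time a $z$-dimensional grid, a subset $P$ of it, and an integer $R$ such that $|P|\geq R|E|^2$ and:
\begin{enumerate}
\item if $U\subseteq V$ meets all the edges, then $R|U|$ lines cover $P$;
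\item for every $\mu\in[0,1]$ and every set $\calL$ of lines,
\[
\cov(\calL)-\mu|\calL|/R\leq\max_{U\subseteq V}\big(\hit(U)-\mu|U|\big)+\gamma .
\]
\end{enumerate}
\end{lemma}

The proof uses sampling in the spirit of Arora, Karger, and Karpinski \cite{AKK}, and the discrepancy argument of Babai, Nisan, and Szegedy \cite{BNS} for the generalized inner product.

\paragraph{The Construction.}
Let $q$ be the smallest prime that is at least $\max\{|V|,|E|,z^2,2/\gamma\}$. After adding isolated vertices, we identify each part $V_i$ with a copy of $\Fq$, so that $E\subseteq\Fq^z$. Let $T=\lceil z^2/\gamma^2\rceil$ and $m=2^z(2z^2T+z+3)$. A coordinate $x_i\in X_i$ is a pair $(w_i,c_i)$, where $w_i\in\Fq^m$ and $c_i=(c_{i,j})_{j\neq i}\in\Fq^{z-1}$. Define
\[
\varphi_j(x)=\sum_{t=1}^m\prod_{i\neq j}w_{i,t}+\sum_{i\neq j}c_{i,j},\qquad\varphi=(\varphi_1,\dots,\varphi_z),\qquad P=\{x\in X:\varphi(x)\in E\}.
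\]
The function $\varphi_j$ does not depend on $x_j$. So it gives each line of direction $j$ a \emph{label} in $V_j$. Every vertex labels the same number $R$ of lines, which proves Property 1.

Let $x_{-i}$ denote the coordinates other than $x_i$. If $x_{-i}$ and $w_i$ are fixed, the map $c_i\mapsto(\varphi_j(x))_{j\neq i}$ is a translation. Hence $\varphi(x)$ is uniform on $\Fq^z$ for uniform $x$. Moreover, for $e\in E$ and $w\in\Fq^m$ there is a unique point $p(x_{-i},e,w)$ that extends $x_{-i}$, has $w_i=w$, and has $\varphi_j=e_j$ for all $j\neq i$. If the line $x_{-i}$ has label $v$, its points in $P$ are exactly the $q^m\deg(v)$ points $p(x_{-i},e,w)$ with $e\ni v$. In particular $|P|=Rq^m|E|\geq R|E|^2$.

We call a subset of $X$ a \emph{cell} if it is an intersection of sets, each of which ignores some two of the $z$ coordinates. An intersection of cells is again a cell.

\begin{claim}\label{clm:disc}
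For uniform $x\in X$, every cell $C$, and every $e\in\Fq^z$,
\[
\big|\Pr[x\in C\mid\varphi(x)=e]-\Pr[x\in C]\big|\leq q^{z-m/2^z}.
\]
\end{claim}
\begin{proof}
Let $\psi$ be a nontrivial additive character of $\Fq$. By Fourier inversion, it suffices to show that $|\E[\mathbf 1_C(x)\psi(\langle a,\varphi(x)\rangle)]|\leq q^{-m/2^z}$ for every $a\neq0$. By symmetry assume that $a_z\neq0$, and fix $w_z$ and all the $c_i$. The function inside the expectation is then $\psi(a_z\sum_t\prod_{i<z}w_{i,t})$ times factors of modulus at most $1$, each of which ignores one of $w_1,\dots,w_{z-1}$. We apply Cauchy--Schwarz once for each of these $z-1$ variables, which removes the factors. So the $2^{z-1}$th power of the modulus of the expectation is at most
\[
\E_{w,w'}\,\psi\Big(a_z\sum_{t=1}^m\prod_{i<z}(w_{i,t}-w'_{i,t})\Big)
=\Pr\Big[\prod_{i<z-1}(w_{i,t}-w'_{i,t})=0\text{ for all }t\Big]\leq(z/q)^m\leq q^{-m/2}.\qedhere
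\]
\end{proof}

\begin{proof}[Proof of Property 2 of Lemma \ref{lem:lift}]
Let $\val(\calL)=\cov(\calL)-\mu|\calL|/R$. For $i=1,\dots,z$ in turn, we replace the lines of direction $i$ by an approximate best response to the current lines of the other directions.

For a line $\ell$ of direction $i$ with label $v$, let $u(\ell)$ be the fraction of $\ell\cap P$ that the other directions leave uncovered. Parallel lines are disjoint. So including $\ell$ adds $(u(\ell)\deg(v)/|E|-\mu)/R$ to the value, whichever other lines of direction $i$ are chosen.

For each non-isolated $v\in V_i$, sample $T$ independent uniform pairs $(e^s,w^s)$ with $v\in e^s\in E$ and $w^s\in\Fq^m$. For \emph{every} $x\in X$, regardless of its labels, let $\hat u_v(x)$ be the fraction of the $T$ points $p(x_{-i},e^s,w^s)$ that lie on no current line of another direction. Let
\[
G_v=\{x\in X:\hat u_v(x)\deg(v)/|E|>\mu\},
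\]
and let $G_v=\emptyset$ for isolated $v$. The set $G_v$ ignores $x_i$. We choose a line with label $v$ exactly when it is contained in $G_v$.

On a line $\ell$ with label $v$ we have $\E|\hat u_v-u(\ell)|\leq1/(2\sqrt T)$. A wrong decision on $\ell$ loses at most $|\hat u_v-u(\ell)|\deg(v)/(|E|R)$. Since each vertex labels $R$ lines and $\sum_{v\in V_i}\deg(v)=|E|$, some choice of the samples loses at most $1/(2\sqrt T)$ in total. We fix such a choice. After all $z$ directions, we have a set $\calL'$ with $\val(\calL')\geq\val(\calL)-\gamma/2$.

Next we show that each $G_v$, $v\in V_i$, has a simple structure. The \emph{record} of $x$ lists, for each sample $s$, the vector $c_i$ of the point $p(x_{-i},e^s,w^s)$ and the $z-1$ bits telling which lines of other directions through this point were chosen at the time. The record determines whether $x\in G_v$, and there are at most $(2q)^{zT}\leq q^{2zT}$ records. The points with a given record form a cell. Indeed, the entry $c_{i,j}$ for sample $s$ is determined by the equation $\varphi_j=e^s_j$, so it depends on neither $x_i$ nor $x_j$. Once the whole vector $c_i$ is prescribed, the same is true of the bit for direction $j$.

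Let $U(x)=\{v:x\in G_v\}$. For each edge $e$, the event that $U(x)$ meets $e$ is determined by $z$ records. So it is a disjoint union of at most $q^{2z^2T}$ cells, and so is each event $v\in U(x)$. By construction,
\[
\val(\calL')=\frac1{|E|}\sum_{e\in E}\Pr[U(x)\text{ meets }e\mid\varphi(x)=e]-\mu\sum_i\sum_{v\in V_i}\Pr[v\in U(x)\mid\varphi_i(x)=v].
\]
By Claim \ref{clm:disc}, dropping the conditioning changes each probability by at most $q^{2z^2T+z-m/2^z}=q^{-3}$. (For the second sum, average the claim over all $e\in\Fq^z$ with $e_i=v$.) Therefore
\[
\val(\calL')\leq\E_x\big[\hit(U(x))-\mu|U(x)|\big]+(1+zq)q^{-3},
\]
and the last term is at most $1/q\leq\gamma/2$.
\end{proof}

\subsection{Putting Everything Together -- Proof of Theorem \ref{thr:hard}}

Apply Lemma \ref{lem:lift} to the instances of Lemma \ref{lem:feige}, and let $k=Rk_0$ and $n=|P|$. Then $n/k\geq|E|$, which we may assume to exceed any fixed constant. In the first case of Lemma \ref{lem:feige}, $k$ lines cover $P$. In the second case, take any $\calL$, let $b=|\calL|/k$, and let $\mu=e^{-b}/k_0$. Then
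\begin{equation}\label{eq:cover}
\cov(\calL)\leq be^{-b}+\max_{b'\geq0}\big(1-e^{-b'}-b'e^{-b}\big)+2\gamma=1-e^{-|\calL|/k}+2\gamma .
\end{equation}
For $|\calL|=k$ this is the gap postulated by the Johnson Coverage Hypothesis \cite{CKL}. We use it for all sizes of $\calL$.

As in \cite{CKL}, we view a point as a $z$-subset, and a line as a $(z-1)$-subset, of the disjoint union of the sets $X_i$. We identify both with their indicator vectors. The clients are the points of $P$. A point is at squared distance $1$ from the lines through it, and at least $3$ from all other lines. In the first case $\opt_k\leq n$ in both versions. From now on we consider the second case and a set $S$ of at most $\beta k$ centers.

\paragraph{The Discrete Version.}
Let $F$ be the set of all lines. By \eqref{eq:cover}, $\cost(S)\geq(1+2e^{-\beta}-4\gamma)n$.

\paragraph{The Continuous Version.}
Distinct lines are at squared distance at least $2$. So the squared distances from any vector $u$ to $t$ distinct lines sum to at least $\frac1t\binom t2\cdot2=t-1$. It follows that $\sum_\ell[1-\|u-\ell\|^2]^+\leq1$. Define
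\[
s_\ell=\max_{u\in S}\,[1-\|u-\ell\|^2]^+,\qquad s(x)=\max_{\ell\ni x}s_\ell,\qquad\calL_t=\{\ell:s_\ell>t\}.
\]
Then $\int_0^1|\calL_t|\,dt=\sum_\ell s_\ell\leq\beta k$. By \eqref{eq:cover} and Jensen's inequality,
\[
\frac1n\sum_{x\in P}s(x)=\int_0^1\cov(\calL_t)\,dt\leq1-e^{-\beta}+2\gamma .
\]
We claim that $d^2(x,S)\geq2-s(x)-2\gamma$ for all but $O_{z,\gamma}(|S|)$ clients $x$. This is clear if $d^2(x,S)\geq2$. Otherwise the center $u$ closest to $x$ has $\|u\|\leq\sqrt z+\sqrt2$. Such a center has $O_{z,\gamma}(1)$ entries larger than $\gamma$, and only $O_{z,\gamma}(1)$ clients are supported on these entries. If $x$ is not one of them, its support contains an index $a$ with $u_a\leq\gamma$. Removing $a$ from $x$ gives a line $\ell\ni x$, and
\[
\|x-u\|^2=\|\ell-u\|^2+1-2u_a\geq2-s_\ell-2\gamma .
\]
This proves the claim. Since $n/k$ is large, the exceptional clients form at most a $\gamma/2$ fraction of $P$. Hence $\cost(S)\geq(1+e^{-\beta}-5\gamma)n$. Theorem \ref{thr:hard} follows by rescaling $\gamma$. \qed

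\end{document}
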